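\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\con}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\smin}{\smallsetminus}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fii}{\varphi}
\newcommand{\nec}{\square}
\newcommand{\pos}{\lozenge}
\newcommand{\init}{\trianglelefteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\MLF}{\mathsf{MLF}}
\newcommand{\ccc}{\Gamma_{\mathrm{ccc}}}
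\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Fn}{Fn}

\title[Modal logics of $\sigma$-centered and c.c.c.\ forcing]{The modal logics of $\sigma$-centered forcing over $L$\\ and of c.c.c.\ forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ya'ar proved that if ZFC is consistent, then the ZFC-provable modal principles of $\sigma$-centered forcing are those of $\mathsf{S4.2}$. We show that $\mathsf{S4.2}$ is already the exact logic of $\sigma$-centered forcing over $L$. The same proof gives $\mathsf{S4.2}$ for Knaster, $\mathrm{K}_n$ and pre-caliber $\omega_1$ forcing, with no bound on the size of the posets. We then prove that the modal logic of c.c.c.\ forcing is exactly $\mathsf{S4}$, answering a question of Hamkins and L\"owe.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

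A class $\Gamma$ of forcing notions gives a reading of $\nec\fii$ as ``$\fii$ holds in every extension by a poset from $\Gamma$''. Hamkins and L\"owe \cite{MLF} showed that for the class of all posets, the provable principles of this modality form the theory $\mathsf{S4.2}$. Ya'ar \cite{Yaar} obtained the same theory for $\sigma$-centered forcing, using a specially prepared generic extension of $L$. That paper asks what the logic is over $L$ itself. It also asks about pre-caliber $\omega_1$ and $\mathrm{K}_n$ forcing, whose logics it places between $\mathsf{S4.2}$ and $\mathsf{S4.3}$. We show that the answer in all these cases is $\mathsf{S4.2}$ (corollary \ref{cor:S4.2}).

The remaining class considered there is that of all c.c.c.\ posets. The problem of finding its logic goes back to \cite{MLF}, with $\mathsf{S4}$ as the conjectured answer (see \cite[\S4.2]{Yaar}). Hamkins, Leibman and L\"owe \cite{StC} proved the upper bound $\mathsf{S4.3}$, and Inamdar \cite{Inamdar} lowered it to the logic $\mathsf{S4.sBA}$ of spiked pre-Boolean-algebras. Under an additional set-theoretic assumption, Xiao \cite{XiaoThesis} obtained the smaller bound $\mathsf{S4.FPFA}$, which is still a proper extension of $\mathsf{S4}$ (see \cite{XiaoCheq}). We prove that the logic is $\mathsf{S4}$ (theorem \ref{thm:ccc}).

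The rest of this section recalls the modal tools. Section \ref{sec:coding} fixes a sequence of reals in $L$, on which both proofs are based, and a coding forcing associated with it. Section \ref{sec:L} builds buttons and $n$-switches over $L$. In section \ref{sec:ccc} we construct a model with a definable sequence of natural numbers which c.c.c.\ forcing can lengthen at will but cannot otherwise change. The sources of the methods are indicated at the start of each construction. We end with some consequences and open questions.

Forcing notation is that of \cite{Kunen}, and all products and iterations have finite support. For Kripke semantics see \cite{ModalLogic}. The theory $\mathsf{S4}$ is the normal modal logic with axioms $\nec\fii\to\fii$ and $\nec\fii\to\nec\nec\fii$, and $\mathsf{S4.2}$ has in addition $\pos\nec\fii\to\nec\pos\fii$. We write $s\init t$ when $s$ is an initial segment of $t$.

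For a partial order $T$ and $1<n<\omega$, let $T\times n$ be the frame in which $(a,j)\leq(a',j')$ iff $a\leq a'$. We need the usual completeness theorems in the following form.

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item A formula outside $\mathsf{S4.2}$ fails at a bottom world of a Kripke model on $\mathcal{P}(B)\times n$, for some finite set $B$ and some $n$.
\item A formula outside $\mathsf{S4}$ fails at a bottom world of a Kripke model on $T\times n$, for some finite rooted tree $T$ and some $n$.
\end{enumerate}
Once the frame is fixed, any of its bottom worlds can be used.
\end{lem}
\begin{proof}
For (1), the formula fails at some world of a finite pre-Boolean-algebra \cite[theorem 11]{MLF}. Restrict to the cone above that world, and duplicate worlds until all clusters have the same size.

For (2), the formula fails at some world $w$ of a finite pre-order, by the finite model property of $\mathsf{S4}$. Let $T$ be the tree of strictly increasing sequences of clusters that start with the cluster of $w$. For large $n$, map each $\{a\}\times n$ onto the last cluster of $a$. This is a bounded morphism, so we may pull back the valuation.

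The last assertion follows by permuting $n$.
\end{proof}

\subsection{The modal logic of forcing}

Let $\Gamma$ be a definable class of posets, whose definition is reinterpreted in each model. For a model $W$ of ZFC, let $\MLF(\Gamma,W)$ be the set of modal formulas all of whose substitution instances hold in $W$. Here the variables are replaced by sentences of set theory, and $\nec$ ranges over $\Gamma$-extensions. Let $\MLF(\Gamma)$ be the set of formulas all of whose instances are provable in ZFC, so that $\MLF(\Gamma)\con\MLF(\Gamma,W)$. We assume throughout that ZFC is consistent. Talk of generic extensions of $L$ may be read as referring to a countable model of $\mathrm{ZFC}+V=L$.

\subsubsection{Lower bounds}
The class $\Gamma$ is \emph{reflexive} if it provably contains the trivial poset, and \emph{transitive} if it is provably closed under two-step iterations. It is \emph{persistent} if, provably, its members remain in $\Gamma$ in every $\Gamma$-extension.

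\begin{thm}[{see \cite[theorem 7]{StC}}]\label{thm:lower}
If $\Gamma$ is reflexive and transitive, then $\mathsf{S4}\con\MLF(\Gamma)$. If it is also persistent, then $\mathsf{S4.2}\con\MLF(\Gamma)$.
\end{thm}

\subsubsection{Upper bounds}
Let $\Gamma$ be reflexive and transitive.

\begin{defn}
Let $F$ be a finite pre-order with a bottom world $w_0$. A \emph{$\Gamma$-labeling} of $(F,w_0)$ over $W$ consists of sentences $\Phi_w$, for $w\in F$, such that:
\begin{enumerate}
\item each $\Gamma$-extension of $W$ satisfies exactly one $\Phi_w$;
\item a $\Gamma$-extension satisfying $\Phi_w$ satisfies $\pos\Phi_{w'}$ iff $w\leq w'$;
\item $W\vDash\Phi_{w_0}$.
\end{enumerate}
\end{defn}

\begin{lem}[{\cite[lemma 9]{StC}}]\label{lem:labeling}
If $(F,w_0)$ has a $\Gamma$-labeling over $W$, then no formula which fails at $w_0$ in a Kripke model on $F$ belongs to $\MLF(\Gamma,W)$.
\end{lem}

Labelings are assembled from control statements. A \emph{pure button} is a sentence which can be forced over every $\Gamma$-extension of $W$, and which stays true once it is true. An \emph{$n$-switch} is a list of $n$ sentences such that, in every $\Gamma$-extension of $W$, exactly one holds and each can be forced.

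\section{Chain conditions and coding}\label{sec:coding}

A subset of a poset is \emph{$n$-linked} if any $n$ of its members have a common extension, and \emph{centered} if it is $n$-linked for all $n$. A poset is \emph{$\sigma$-centered} (\emph{$\sigma$-$n$-linked}) if it is a countable union of centered ($n$-linked) sets. It has \emph{pre-caliber $\omega_1$} (\emph{property $\mathrm{K}_n$}) if each uncountable subset has an uncountable centered ($n$-linked) subset. Here $n\geq2$, and for $n=2$ one says $\sigma$-linked and Knaster. The following facts are standard; see \cite{Kunen} and \cite[\S2, \S4.2]{Yaar}.

\begin{lem}\label{lem:facts}
\begin{enumerate}
\item Each of these classes is reflexive, transitive and persistent, and contains the $\sigma$-centered posets. The class $\ccc$ of c.c.c.\ posets contains all of them, and is reflexive and transitive.
\item A product of at most $2^{\aleph_0}$ many $\sigma$-centered posets is $\sigma$-centered. A product of any number of them is c.c.c.
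\item $\sigma$-linked forcing preserves $\mathrm{CH}$.
\item The poset $\Fn(\kappa,2)$ has pre-caliber $\omega_1$. If $\kappa$ is infinite and $\kappa^{\aleph_0}=\kappa$, it forces $2^{\aleph_0}=\kappa$.
\item If $\langle p_\nu\mid\nu<\omega_1\rangle$ are conditions in a c.c.c.\ poset, then some condition forces that $p_\nu$ is in the generic filter for uncountably many $\nu$.
\end{enumerate}
\end{lem}

\subsection{The reals}
We use the classical construction of a strong Luzin set. In $L$, choose an increasing chain $\langle M_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\omega_2)$ whose union contains every real, and hence every Borel set. Along with it choose $x_\alpha\in2^\omega\cap M_{\alpha+1}$ outside every meager Borel set belonging to $M_\alpha$. The $x_\alpha$ are distinct. We take the $<_L$-least such system, so that it has the same parameter-free definition in all extensions of $L$. Every extension considered below has the same $\omega_1$ as $L$. For a tuple $\bar\alpha$ of countable ordinals, $x_{\bar\alpha}$ is the corresponding tuple of reals.

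\begin{lem}\label{lem:luzin}
In $L$, let $Z\in M_\gamma$ be a meager Borel subset of $(2^\omega)^n$, where $n\geq1$. If $\bar\alpha$ is an $n$-tuple of distinct ordinals in $[\gamma,\omega_1)$, then $x_{\bar\alpha}\notin Z$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=1$ being the choice of the reals. By permuting coordinates, write $\bar\alpha=\bar\beta^\frown\alpha$ with $\alpha$ the largest entry. By the Kuratowski--Ulam theorem and elementarity, the points of $(2^\omega)^{n-1}$ over which $Z$ has a non-meager section are covered by a meager Borel set in $M_\gamma$. So the section of $Z$ over $x_{\bar\beta}$ is meager. This section belongs to $M_\alpha$, and therefore omits $x_\alpha$.
\end{proof}

For $i<\omega$ let $A_i=\{\omega\cdot\alpha+i\mid\alpha<\omega_1\}$. These sets partition $\omega_1$.

\subsection{Almost disjoint forcing}
A set $y\con2^{<\omega}$ \emph{codes} the set of all $\alpha<\omega_1$ such that only finitely many initial segments of $x_\alpha$ lie in $y$. The next poset is a form of the coding of Jensen and Solovay \cite{JS}.

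\begin{defn}
For $B\con\omega_1$, the conditions of $\q_B$ are the triples $(m,s,F)$ with $m<\omega$, $s\con2^{<m}$ and $F\con B$ finite. We put $(m',s',F')\leq(m,s,F)$ if $m\leq m'$, $F\con F'$, and
\begin{equation}\label{eq:comp}
s'\cap2^{<m}=s,\text{ and there are no }t\in s'\smin s\text{ and }\alpha\in F\text{ with }t\init x_\alpha.
\end{equation}
\end{defn}

Conditions with the same $m$ and $s$ form a centered set, so $\q_B$ is $\sigma$-centered. More generally, conditions $(m,s,F)$ and $(m',s',F')$ with $m\leq m'$ are compatible exactly when \eqref{eq:comp} holds. The poset $\q_\emp$ is countable and atomless, so for infinite $\kappa$ the product of $\kappa$ copies of it is equivalent to $\Fn(\kappa,2)$.

\begin{lem}\label{lem:code}
Let $y$ be the union of the second coordinates of a $\q_B$-generic filter. Then $y$ codes $B$, and every member of $2^{<\omega}$ has an extension in $y$.
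\end{lem}
\begin{proof}
Any $\alpha\in B$ can be added to the third coordinate of a condition, after which no further initial segment of $x_\alpha$ enters $y$. On the other hand, $(m,s,F)$ is extended by $(|t|+1,s\cup\{t\},F)$ whenever $|t|\geq m$ and $t$ is not an initial segment of any $x_\beta$ with $\beta\in F$. There are such $t$ extending any given finite sequence, and if $\alpha\notin B$ then all long enough initial segments of $x_\alpha$ qualify. The lemma follows by genericity.
\end{proof}

\section{Control statements over $L$}\label{sec:L}

The buttons of \cite[\S3.2]{Yaar} assert that one block of Cohen reals over $L$ has lost its genericity over the other blocks. Those reals have to be added and then made definable by a coding, which large posets can destroy. We keep the idea, but ask only for genericity relative to finitely many of the other reals at a time. The constructible reals $x_\alpha$ have this much genericity, so no preparation is needed.

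\subsection{The buttons}
For $U\con(2^\omega)^n\times2^\omega$, let $U(\bar y)$ denote the section of $U$ over $\bar y$. We allow $n=0$. For $t\in 2^{<\omega}$, let $[t]$ be the basic open set determined by $t$.

\begin{defn}
For $A\con\omega_1$, let $b(A)$ be the following statement. There are $n<\omega$ and an open $U\con(2^\omega)^n\times2^\omega$ such that, for uncountably many $\alpha\in A$, there is $\bar\beta\in(\omega_1\smin A)^n$ with $U(x_{\bar\beta})$ dense and $x_\alpha\notin U(x_{\bar\beta})$.
\end{defn}

An open set is given by a countable list of basic boxes. Density of a section and membership in it are absolute properties of that list. Hence $b(A)$ is preserved by forcing which preserves $\omega_1$.

\begin{lem}\label{lem:unpushed}
In $L$, $b(A)$ fails for every $A\con\omega_1$.
\end{lem}
\begin{proof}
Given $U$, take $\gamma$ with $U\in M_\gamma$. Let $\alpha\in A\smin\gamma$ and $\bar\beta\in(\omega_1\smin A)^n$. Substitute into $U$ the reals $x_\beta$ for the entries $\beta<\gamma$ of $\bar\beta$, and identify the coordinates of repeated entries. This gives an open $U'\in M_\gamma$ and a tuple $\bar\beta'$ of distinct ordinals $\geq\gamma$, none equal to $\alpha$, with $U'(x_{\bar\beta'})=U(x_{\bar\beta})$. The set
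\[
Z=\{(\bar y,y')\mid U'(\bar y)\text{ is dense and }y'\notin U'(\bar y)\}
\]
is Borel, belongs to $M_\gamma$, and is meager since all its sections are. By lemma \ref{lem:luzin}, $(x_{\bar\beta'},x_\alpha)\notin Z$. Thus only ordinals $\alpha<\gamma$ can be as in the definition of $b(A)$.
\end{proof}

\begin{lem}\label{lem:push}
If $A$ is uncountable, then $\q_A$ forces $b(A)$.
\end{lem}
\begin{proof}
Let $y$ be as in lemma \ref{lem:code}. The open sets $U_k=\bigcup\{[t]\mid t\in y,\ |t|\geq k\}$ are dense, and each $x_\alpha$ with $\alpha\in A$ is omitted by one of them. So a single $U_k$ omits uncountably many of these reals, and witnesses $b(A)$ with $n=0$.
\end{proof}

All the independence we need comes from the next lemma, which holds in any $\omega_1$-preserving extension of $L$.

\begin{lem}\label{lem:preserve}
Suppose $b(A)$ fails, and let $\q=\prod_{\xi\in\Xi}\q_{B_\xi}$, where every $B_\xi$ is disjoint from $A$. Then $\q$ forces that $b(A)$ fails.
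\end{lem}
\begin{proof}
Suppose $p$ forces that $n$ and $\dot U$ witness $b(A)$. For each basic box $N\times[t]$ in $(2^\omega)^n\times2^\omega$, choose an antichain $D_{N,t}$ which is maximal among the conditions forcing $N\times[t]\con\dot U$. By the c.c.c., the supports of the conditions in all these antichains lie in one countable set $\Xi_0$.

For $\nu<\omega_1$ choose $p_\nu\leq p$, distinct $\alpha_\nu\in A$, and $\bar\beta_\nu\in(\omega_1\smin A)^n$ with
\begin{equation}\label{eq:forced}
p_\nu\Vdash\text{``}\dot U(x_{\bar\beta_\nu})\text{ is dense and omits }x_{\alpha_\nu}\text{''}.
\end{equation}
After thinning out, the supports of the $p_\nu$ all meet $\Xi_0$ in the same finite set $a$, and for $\xi\in a$ we have $p_\nu(\xi)=(m_\xi,s_\xi,F_{\nu,\xi})$, where $m_\xi$, $s_\xi$ and $|F_{\nu,\xi}|$ do not depend on $\nu$. Let $\bar\gamma_\nu\in(\omega_1\smin A)^k$ list the sets $F_{\nu,\xi}$ one after another, in a fixed order of $a$.

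Let $q$ have support in $\Xi_0$. Its compatibility with $p_\nu$ is decided on the coordinates in $a$, by \eqref{eq:comp}. So there is a clopen $O_q\con(2^\omega)^k$ such that, for every $\nu$, $q$ is compatible with $p_\nu$ iff $x_{\bar\gamma_\nu}\in O_q$. Define the open set
\[
U^*=\bigcup\{N\times O_q\times[t]\mid N\times[t]\text{ a basic box},\ q\in D_{N,t}\}.
\]
The section $U^*(x_{\bar\beta_\nu},x_{\bar\gamma_\nu})$ is the union of those $[t]$ for which some extension of $p_\nu$ forces $N\times[t]\con\dot U$ for some basic $N\ni x_{\bar\beta_\nu}$. By \eqref{eq:forced}, this section is dense and omits $x_{\alpha_\nu}$. So $U^*$ witnesses $b(A)$ in the ground model, a contradiction.
\end{proof}

\subsection{The $n$-switches}
Fix $n>1$. We use one of two $n$-switches, according to whether the class can enlarge the continuum. The first is familiar from \cite{StC}. For $j<n$ let
\[
\Psi_j=\text{``}2^{\aleph_0}=\aleph_{\omega\cdot\alpha+k}\text{ for some }\alpha\text{ and some }k<\omega\text{ with }k\equiv j\bmod n\text{''}.
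\]
Exactly one $\Psi_j$ holds in any model. Every finite successor $\kappa$ of $2^{\aleph_0}$ satisfies $\kappa^{\aleph_0}=\kappa$, so each $\Psi_j$ can always be forced by some $\Fn(\kappa,2)$.

The second is a variant of the $n$-switch in \cite[\S3.3]{Yaar}, arranged so that lemma \ref{lem:preserve} applies to it. In $L$, take the least enumeration $\langle B_\xi\mid\xi<\omega_2\rangle$ of $\mathcal{P}(A_0)$, and the least partition $\langle E_j\mid j<n\rangle$ of $\omega_2$ in which every piece contains stationarily many ordinals of cofinality $\omega_1$. In a c.c.c.\ extension of $L$ satisfying CH only $\aleph_1$ sets are coded, so there is a least $\theta<\omega_2$ such that $B_\theta$ is not coded. Let $\Theta_j$ be the sentence ``$\theta\in E_j$''.

\begin{lem}\label{lem:switch}
In any c.c.c.\ extension of $L$ satisfying $\mathrm{CH}$, and for any $j<n$, there is $\eta<\omega_2$ such that the $\sigma$-centered poset $\mathbb{C}_\eta=\prod_{\xi<\eta}\q_{B_\xi}$ forces $\Theta_j$.
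\end{lem}
\begin{proof}
For $\zeta<\omega_2$ the poset $\mathbb{C}_\zeta$ is $\sigma$-centered, so it preserves CH and forces that $\{\xi\mid B_\xi\text{ is coded}\}$ is bounded in $\omega_2$. By the c.c.c., it forces this set to be contained in some fixed $g(\zeta)<\omega_2$. Stationary sets from $L$ are still stationary, so there is $\eta\in E_j$ of cofinality $\omega_1$ which is closed under $g$.

After forcing with $\mathbb{C}_\eta$, every $B_\xi$ with $\xi<\eta$ is coded. Each subset of $2^{<\omega}$ in this extension already lies in the extension by $\mathbb{C}_\zeta$ for some $\zeta<\eta$. As $g(\zeta)<\eta$, it does not code $B_\eta$. Hence $\theta=\eta$.
\end{proof}

\begin{thm}\label{thm:L}
Let $\Gamma$ be a reflexive and transitive class of $\omega_1$-preserving posets which contains all $\sigma$-centered posets. Assume that one of the following is provable:
\begin{enumerate}
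\item every member of $\Gamma$ is $\sigma$-linked;
\item $\Fn(\kappa,2)\in\Gamma$ for every $\kappa$.
\end{enumerate}
Then $\MLF(\Gamma,L)\con\mathsf{S4.2}$.
\end{thm}
\begin{proof}
Let $B=\{1,\dots,m\}$ and $n>1$. Let $\sigma_j$ be $\Theta_j$ in case (1) and $\Psi_j$ in case (2). In case (1), all $\Gamma$-extensions of $L$ are c.c.c.\ extensions satisfying CH. So in both cases each $\Gamma$-extension of $L$ satisfies exactly one of the sentences
\[
\Phi_{C,j}=\bigwedge_{i\in C}b(A_i)\land\bigwedge_{i\in B\smin C}\neg b(A_i)\land\sigma_j\qquad(C\con B,\ j<n).
\]
By lemma \ref{lem:unpushed}, $L$ satisfies some $\Phi_{\emp,j}$.

Consider a $\Gamma$-extension satisfying $\Phi_{C,j}$. If $\Phi_{C',j'}$ is $\Gamma$-forceable over it, then $C\con C'$, because $\omega_1$ is preserved. Conversely, let $C\con C'$. First force with $\prod_{i\in C'\smin C}\q_{A_i}$. Then force $\sigma_{j'}$ with some $\mathbb{C}_\eta$ or some $\Fn(\kappa,2)$; either is, up to equivalence, a product of coding posets for subsets of $A_0$. By lemmas \ref{lem:push} and \ref{lem:preserve}, the resulting model satisfies $\Phi_{C',j'}$.

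We have labeled $\mathcal{P}(B)\times n$ over $L$, so lemmas \ref{lem:frames} and \ref{lem:labeling} finish the proof.
\end{proof}

\begin{cor}\label{cor:S4.2}
Let $\Gamma$ be the class of all posets with one of the following properties: $\sigma$-centered; $\sigma$-$n$-linked for a fixed $n$; $\sigma$-$n$-linked for all $n$; pre-caliber $\omega_1$; $\mathrm{K}_n$ for a fixed $n$. Then $\MLF(\Gamma)=\MLF(\Gamma,L)=\mathsf{S4.2}$.
\end{cor}
\begin{proof}
The first three classes fall under case (1) of the theorem, and the last two under case (2). The lower bound is theorem \ref{thm:lower}.
\end{proof}

\section{Control statements for c.c.c.\ forcing}\label{sec:ccc}

To label a tree we need a choice between several incompatible outcomes, such that no c.c.c.\ poset can exclude one outcome without committing to another. Our outcomes will be the existence of uncountable homogeneous sets for a coloring. We build the ground model by an iteration which adds an uncountable antichain to every poset that would behave otherwise.

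This strategy is the method of explicit contradiction of Abraham and Shelah \cite{AS}, who used it to obtain entangled sets together with Martin's axiom. Our use of clubs to separate finite sets also comes from \cite{AS,ARS}. Peng \cite{Peng} developed iterations which limit and keep track of the damage done to a strong coloring, in order to separate Martin's axiom from its restrictions. Here the damage is recorded by propositional constraints, and the main point is that these remain jointly satisfiable (lemma \ref{lem:extension}).

\subsection{Patterns and clauses}
For distinct $\alpha,\beta<\omega_1$, let $c(\alpha,\beta)\in2$ be the parity of the least $k$ with $x_\alpha(k)\neq x_\beta(k)$. A \emph{clique} is a set on whose pairs $c$ is constantly $1$. Using a recursive bijection, rename the sets $A_i$ as $X_s$, for nonempty $s\in\omega^{<\omega}$. Let $\tau(\alpha)$ be the $s$ with $\alpha\in X_s$.

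\begin{defn}
\begin{enumerate}
\item A finite $D\con\omega_1$ is \emph{admissible} if $\tau[D]$ is a $\init$-chain and each $D\cap X_s$ is a clique.
\item A \emph{pattern} is a function from a finite subset of $\omega_1$ to $2$. It is admissible if its domain is. An \emph{assignment} is a function from $\omega_1$ to $2$.
\item A \emph{family} is an uncountable set of nonempty patterns with pairwise disjoint domains.
\item Patterns $v,w$ \emph{match} if their domains are disjoint and of equal size, and the increasing bijection $\pi:\dom v\to\dom w$ satisfies, for all $\alpha\in\dom v$,
\[
\tau(\alpha)=\tau(\pi\alpha)\quad\text{and}\quad v(\alpha)=w(\pi\alpha)=c(\alpha,\pi\alpha).
\]
\end{enumerate}
\end{defn}

Singletons are admissible, and so are subsets of admissible sets. A set of ordinals is \emph{above} $\gamma$ if all its elements are $\geq\gamma$, and a pattern is above $\gamma$ if its domain is.

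Call disjoint finite sets $D,D'\con\omega_1$ of equal size \emph{twins} if the increasing bijection $\pi:D\to D'$ preserves $\tau$ and, for some $N<\omega$, the sequences $x_\alpha\res N$ ($\alpha\in D$) are distinct and $x_\alpha\res N=x_{\pi\alpha}\res N$ for all $\alpha\in D$. In that case
\begin{equation}\label{eq:twins}
c(\alpha,\pi\beta)=c(\alpha,\beta)\quad\text{for distinct }\alpha,\beta\in D.
\end{equation}
Among uncountably many disjoint finite sets, uncountably many are pairwise twins.

The starting point is the usual entangledness of a strong Luzin set.

\begin{lem}\label{lem:entangled}
In $L$, every family contains a matching pair.
\end{lem}
\begin{proof}
We may assume that all domains have size $n$, and that the increasing bijections between them preserve $\tau$ and the values of the patterns. Let these values be $\varepsilon_0,\dots,\varepsilon_{n-1}$. Let $Z\con(2^\omega)^n$ consist of the points $x_{\bar\alpha}$, where $\bar\alpha$ is the increasing enumeration of one of the domains. The closure of $Z$ belongs to some $M_\gamma$, and some domain is above $\gamma$. By lemma \ref{lem:luzin} the closure is not meager, so $Z$ is dense in a box $\prod_{k<n}[t_k]$. Extend the $t_k$ so that $|t_k|\equiv\varepsilon_k\bmod2$. A point of $Z$ in $\prod_k[t_k{}^\frown0]$ and a point of $Z$ in $\prod_k[t_k{}^\frown1]$ give a matching pair.
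\end{proof}

\begin{defn}\label{def:clause}
A \emph{clause} is a finite set $e$ of triples $(I,K,v)$ such that:
\begin{enumerate}
\item $I$ is a bounded interval of $\omega_1$, $K$ is finite, $v$ is a nonempty pattern, and $\dom v\con K\con I$;
\item the intervals of distinct triples, called the \emph{cells} of $e$, are disjoint;
\item for each admissible pattern $d$, there are at least two triples $(I,K,v)\in e$ for which $(d\res K)\cup v$ is an admissible pattern.
\end{enumerate}
Let $\|e\|$ be the union of the cells, and $\core(e)$ the union of the sets $K$. The clause is above $\gamma$ if $\|e\|$ is. A pattern or assignment \emph{satisfies} $e$ if it extends $v$ for some $(I,K,v)\in e$. A finite set is \emph{closed for $e$} if it meets at most one cell of $e$ or contains $\core(e)$.
\end{defn}

Being a clause is absolute between the models we consider. Whether $F$ is closed for $e$ depends only on $F\cap\|e\|$.

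\begin{defn}
A pair $(I,K)$ \emph{respects} a clause $e'$ if $K$ is closed for $e'$, and $\|e'\|$ is either contained in $I$ or disjoint from $I$. A clause $e$ respects $e'$ if $(I,K)$ does for every $(I,K,v)\in e$.

A set $\Sigma$ of clauses, each carrying an ordinal rank, is \emph{nested} if every clause respects all those of lower rank, and $\|e\|\cap\|e'\|=\emp$ for distinct $e,e'$ of equal rank. A finite set is \emph{$\Sigma$-closed} if it is closed for all members of $\Sigma$.
\end{defn}

\begin{lem}\label{lem:closure}
If $\Sigma$ is nested, then every finite $F\con\omega_1$ has a finite $\Sigma$-closed superset.
\end{lem}
\begin{proof}
Two given ordinals lie in different cells of at most one clause of $\Sigma$. Indeed, two such clauses would have different ranks, and the lower one would lie within a single cell of the higher one. So $F$ fails to be closed for only finitely many clauses.

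If there are any, let $\rho$ be the largest of their ranks. Form $F'$ by adding to $F$ the cores of those which have rank $\rho$. By disjointness, $F'$ is closed for all clauses of rank $\rho$. Now let $I$ be a cell of a clause $e$ of higher rank. If $I$ contains a point added on behalf of $e'$, then $\|e'\|\con I$, so $F$ already meets $I$. Thus $F'$ meets the same cells of $e$ as $F$ does, and is still closed for $e$.

So passing from $F$ to $F'$ lowers $\rho$, or leaves no clause to deal with. The process stops after finitely many steps.
\end{proof}

\begin{lem}\label{lem:extension}
If $\Sigma$ is nested, then every admissible pattern extends to an assignment satisfying all clauses of $\Sigma$.
\end{lem}
\begin{proof}
By compactness of $2^{\omega_1}$ we may assume that $\Sigma$ is finite. We prove the following by induction on $|\Sigma|$; the lemma is the case $F=\emp$.
\begin{quote}
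Let $F$ be a finite $\Sigma$-closed set, and let $w:F\to2$ satisfy every clause of $\Sigma$ whose core is contained in $F$. Let $d$ be an admissible pattern which agrees with $w$ on their common domain. Then $w\cup d$ extends to an assignment satisfying $\Sigma$.
\end{quote}
This is trivial for $\Sigma=\emp$. Otherwise take $e\in\Sigma$ of largest rank, and put $\Sigma'=\Sigma\smin\{e\}$. If $\core(e)\con F$, then $w$ satisfies $e$, and we apply the induction hypothesis to $\Sigma'$.

If not, $F$ meets at most one cell of $e$. By definition \ref{def:clause}(3), there is $(I,K,v)\in e$ such that $I\cap F=\emp$ and $(d\res K)\cup v$ is an admissible pattern. By the induction hypothesis, with the empty closed set, this pattern extends to an assignment $u$ satisfying $\Sigma'$. Put
\[
F'=F\cup K,\qquad w'=w\cup(u\res K).
\]
Then $w'$ satisfies $e$ and agrees with $d$.

Let $e'\in\Sigma'$. The pair $(I,K)$ respects $e'$, trivially so if $e'$ has the same rank as $e$. If $\|e'\|\con I$, then $F'$ coincides with $K$ on $\|e'\|$, and $w'$ coincides there with $u\res K$. Otherwise $\|e'\|\cap I=\emp$, and on $\|e'\|$ they coincide with $F$ and $w$. In both cases $F'$ is closed for $e'$, and $w'$ satisfies $e'$ if $\core(e')\con F'$. So the induction hypothesis applies to $\Sigma',F',w',d$, and gives the required assignment.
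\end{proof}

\subsection{The ground model}
Each step of the iteration will contribute one layer of clauses.

\begin{defn}
A \emph{layer} is either empty, or is a sequence of clauses $\langle e_\xi\mid\xi<\omega_1\rangle$ such that $\|e_\xi\|$ lies entirely below $\|e_\eta\|$ whenever $\xi<\eta$. An ordinal $\delta<\omega_1$ is a \emph{gap} of the layer if each of its clauses $e$ has $\|e\|\con\delta$ or $\|e\|\cap\delta=\emp$.

A sequence of layers $\langle\Lambda_j\mid j<i\rangle$ is \emph{coherent} if, whenever $j<k<i$, all but countably many clauses of $\Lambda_k$ respect every clause of $\Lambda_j$.
\end{defn}

The gaps of a layer form a club. For $J\con i$, let $\Sigma(J,\gamma)$ consist of the clauses above $\gamma$ from the layers $\Lambda_j$, $j\in J$. A clause from $\Lambda_j$ is given rank $j$, and clauses from different layers are counted as distinct. If the sequence is coherent and $J$ is countable, then $\Sigma(J,\gamma)$ is nested for all large enough $\gamma<\omega_1$.

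\begin{lem}\label{lem:hull}
Let $\langle\Lambda_j\mid j<i\rangle$ be coherent, with $i<\omega_2$. One can assign to each nonempty pattern $v$ a bounded interval $I(v)$ and a finite set $K(v)$, with $\dom v\con K(v)\con I(v)$, so that:
\begin{enumerate}
\item $K(v)=\dom v$ when $\dom v$ is a singleton;
\item for each $\gamma<\omega_1$ there is $\delta<\omega_1$ such that $I(v)$ is above $\gamma$ whenever $v$ is above $\delta$;
\item for each $j<i$ there is $\delta<\omega_1$ such that $(I(v),K(v))$ respects all clauses of $\Lambda_j$ whenever $v$ is above $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $i$ as the union of a continuous $\con$-increasing sequence of countable sets $\langle J_\zeta\mid\zeta<\omega_1\rangle$, with $J_0=\emp$. Choose a continuous, strictly increasing sequence of countable ordinals $\delta_\zeta$, with $\delta_0=0$, such that $\delta_\zeta$ is a gap of $\Lambda_j$ for all $j\in J_\zeta$, and $\Sigma(J_\zeta,\delta_\zeta)$ is nested. Both requirements pass to limits, since sets of gaps are closed and nestedness concerns two clauses at a time.

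Given $v$, let $\zeta$ be largest such that $v$ is above $\delta_\zeta$, and let $\eta$ be least such that $\dom v\con\delta_\eta$. Put $I(v)=[\delta_\zeta,\delta_\eta)$. By lemma \ref{lem:closure}, take a finite $\Sigma(J_\zeta,\delta_\zeta)$-closed superset of $\dom v$, using $\dom v$ itself if it is a singleton. Let $K(v)$ be its intersection with $I(v)$.

For $j\in J_\zeta$, both endpoints of $I(v)$ are gaps of $\Lambda_j$. So each clause of $\Lambda_j$ is either disjoint from $I(v)$, or lies inside $I(v)$ and belongs to $\Sigma(J_\zeta,\delta_\zeta)$. In either case $K(v)$ is closed for it. Since $\zeta$ tends to $\omega_1$ with $\min\dom v$, we get (2) and (3).
\end{proof}

We now define over $L$ an iteration $\langle\p_i,\dot\R_i\mid i<\omega_2\rangle$ with limit $\p_{\omega_2}$, and write $W_i$ for the extension by $\p_i$. The iterands have size at most $\aleph_1$. They are c.c.c.\ by proposition \ref{prop:iteration}, which is proved by induction along with the construction. A bookkeeping supplies at stage $i$ a set $H_i\in W_i$ of finite sets of nonempty patterns. There are only $\aleph_1$ finite sets of patterns, and GCH holds in $L$. So, as in the consistency proof of Martin's axiom, we can arrange that every such set $H$ in the final model is $H_i$ for some $i$.

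At stage $i$ we have in $W_i$ a coherent sequence $\langle\Lambda_j\mid j<i\rangle$. Fix maps $I_i,K_i$ for it as in lemma \ref{lem:hull}. For a finite set $h$ of nonempty patterns, put
\[
e_i(h)=\{(I_i(v),K_i(v),v)\mid v\in h\}.
\]
The stage is \emph{active} if for each $\gamma<\omega_1$ there is $h\in H_i$ such that $e_i(h)$ is a clause above $\gamma$.
\begin{itemize}
\item If the stage is not active, $\Lambda_i$ is empty and $\R_i$ is trivial.
\item If it is active, choose $h^i_\xi\in H_i$ so that $\Lambda_i=\langle e_i(h^i_\xi)\mid\xi<\omega_1\rangle$ is a layer. The conditions of $\R_i$ are the finite partial functions $f$ from $\omega_1$ to $\omega$ such that, whenever $\xi\neq\eta$ and $f(\xi)=f(\eta)$, some member of $h^i_\xi$ matches some member of $h^i_\eta$. The order is reverse inclusion.
\end{itemize}
Coherence is maintained by lemma \ref{lem:hull}(3). Our ground model is $W=W_{\omega_2}$.

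Lemma \ref{lem:entangled} does not survive the iteration. We show that it survives for those families which are consistent with the clauses.

\begin{defn}
A family $\V$ is \emph{$i$-good} if for each finite $J\con i$ there is $\gamma<\omega_1$ such that every $v\in\V$ above $\gamma$ extends to an assignment satisfying $\Sigma(J,\gamma)$. We call $\gamma$ a \emph{witness} for $J$.
\end{defn}

We will use three observations. First, by lemma \ref{lem:extension}, every family of admissible patterns is $i$-good. Second, any countable ordinal above a witness is a witness. So if a condition in a c.c.c.\ poset forces a family to be $i$-good, then for each $J$ it forces some fixed ordinal to be a witness. Third, by compactness, $v$ extends to an assignment satisfying $\Sigma$ iff each finite part of $\Sigma$ is satisfied by a pattern extending $v$. This property is therefore absolute between models containing $\Sigma$.

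\begin{prop}\label{prop:iteration}
For each $i\leq\omega_2$, the poset $\p_i$ is c.c.c., and in $W_i$ every $i$-good family contains a matching pair.
\end{prop}
\begin{proof}
We use induction on $i$. The case $i=0$ is lemma \ref{lem:entangled}.

\smallskip\noindent\emph{Successor step.}
Assume the statement for $i$, and work in $W_i$. There is nothing to prove unless stage $i$ is active. Write $h_\xi$ for $h^i_\xi$, and $\ell_\xi$ for the clause $e_i(h_\xi)$.

\begin{claim}\label{claim:amalgam}
Let $\langle v_\nu\mid\nu<\omega_1\rangle$ enumerate an $(i+1)$-good family without repetition, and let $f_\nu\in\R_i$ for $\nu<\omega_1$. Then there are $\nu\neq\mu$ such that $v_\nu$ matches $v_\mu$ and $f_\nu\cup f_\mu\in\R_i$.
\end{claim}
\begin{proof}
We may assume that the domains of the $f_\nu$ form a $\Delta$-system, and that the $f_\nu$ agree on its root. Let $a_\nu$ be the part of $\dom f_\nu$ outside the root, and put
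\[
D_\nu=\dom v_\nu\cup\bigcup\{\dom v\mid v\in h_\xi,\ \xi\in a_\nu\}.
\]
Write $i$ as an increasing union of countable sets $J_\nu$, $\nu<\omega_1$. Choose $\gamma_\nu$ to be a gap of every $\Lambda_j$ with $j\in J_\nu$, and also a witness for every finite subset of $J_\nu\cup\{i\}$. The sets $a_\nu$ are pairwise disjoint, as are the sets $\dom v_\nu$. So, after replacing $\langle(v_\nu,f_\nu)\mid\nu<\omega_1\rangle$ by a subsequence, we may assume that the $D_\nu$ are pairwise disjoint, and that $v_\nu$ and all $\ell_\xi$ with $\xi\in a_\nu$ are above $\gamma_\nu$.

By compactness, $v_\nu$ extends to an assignment $u_\nu$ satisfying $\Sigma(J_\nu\cup\{i\},\gamma_\nu)$. Let $w_\nu=u_\nu\res D_\nu$. This pattern extends $v_\nu$ and satisfies $\ell_\xi$ for each $\xi\in a_\nu$.

We check that $\{w_\nu\mid\nu<\omega_1\}$ is $i$-good. Let $J\con i$ be finite, say $J\con J_{\nu_0}$. Take $\gamma$ such that $\Sigma(J,\gamma)$ is nested. By lemma \ref{lem:extension}, some assignment $u$ satisfies $\Sigma(J,\gamma)$. For $\nu\geq\nu_0$, each clause of $\Sigma(J,\gamma)$ lies entirely below or entirely above $\gamma_\nu$. Hence
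\[
(u\res\gamma_\nu)\cup(u_\nu\res[\gamma_\nu,\omega_1))
\]
satisfies $\Sigma(J,\gamma)$, and it extends $w_\nu$. So any countable ordinal which exceeds $\gamma$ and all elements of $\bigcup_{\nu<\nu_0}D_\nu$ is a witness for $J$.

Thin out once more, so that the following hold for any two remaining indices $\nu,\mu$:
\begin{itemize}
\item $D_\nu$ and $D_\mu$ are twins, and their increasing bijection $\pi$ maps $\dom v_\nu$ onto $\dom v_\mu$;
\item $|a_\nu|=|a_\mu|$, and if $\xi\mapsto\xi'$ is the increasing bijection from $a_\nu$ to $a_\mu$, then $f_\nu(\xi)=f_\mu(\xi')$ and $h_{\xi'}=\{v\circ\pi^{-1}\mid v\in h_\xi\}$.
\end{itemize}
This is possible as there are only countably many isomorphism types. By the induction hypothesis, there are remaining indices $\nu\neq\mu$ such that $w_\nu$ matches $w_\mu$. Then $v_\nu$ matches $v_\mu$.

To see that $f_\nu\cup f_\mu$ is a condition, it suffices to consider $\xi,\eta\in a_\nu$ with $f_\nu(\xi)=f_\mu(\eta')$. Suppose first that $\xi=\eta$. Since $w_\nu$ satisfies $\ell_\xi$, it extends some $v\in h_\xi$, and this $v$ matches $v\circ\pi^{-1}\in h_{\xi'}$. Suppose next that $\xi\neq\eta$. Then $f_\nu(\xi)=f_\nu(\eta)$, so some $v\in h_\xi$ matches some $w\in h_\eta$. By \eqref{eq:twins}, $v$ also matches $w\circ\pi^{-1}\in h_{\eta'}$.
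\end{proof}

Applying the claim to the admissible patterns $v_\nu=\{(\nu,0)\}$ shows that $\R_i$ is c.c.c. Now suppose that $f$ forces $\dot\V$ to be an $(i+1)$-good family without a matching pair. Choose $f_\nu\leq f$ and patterns $v_\nu$ with disjoint domains such that $f_\nu\Vdash v_\nu\in\dot\V$, for $\nu<\omega_1$. By the second and third observations, $\{v_\nu\mid\nu<\omega_1\}$ is $(i+1)$-good in $W_i$. The claim gives an extension of $f$ which forces a matching pair into $\dot\V$, a contradiction.

\smallskip\noindent\emph{Limit step.}
Let $i$ be a limit ordinal. Then $\p_i$ is c.c.c., being a finite support iteration of c.c.c.\ posets. Suppose $p\in\p_i$ forces $\dot\V$ to be an $i$-good family without a matching pair. In $L$, choose $p_\nu\leq p$ and patterns $v_\nu$ with disjoint domains such that $p_\nu\Vdash v_\nu\in\dot\V$, for $\nu<\omega_1$. We may assume that the supports of the $p_\nu$ form a $\Delta$-system whose root is contained in some $j<i$. By lemma \ref{lem:facts}(5), there is a $\p_j$-generic filter $G_j$ for which $Y=\{\nu\mid p_\nu\res j\in G_j\}$ is uncountable.

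The family $\{v_\nu\mid\nu\in Y\}$ is $j$-good in $L[G_j]$. Indeed, given a finite $J\con j$, let $\gamma$ be forced by $p$ to be a witness for $J$. Let $\nu\in Y$, with $v_\nu$ above $\gamma$. We can extend $G_j$ to a $\p_i$-generic filter containing $p_\nu$. In the resulting model $v_\nu$ extends to an assignment satisfying $\Sigma(J,\gamma)$, and by absoluteness it does so in $L[G_j]$.

By the induction hypothesis, $v_\nu$ matches $v_\mu$ for some distinct $\nu,\mu\in Y$. The conditions $p_\nu$ and $p_\mu$ are compatible below $j$ and have disjoint supports from $j$ on. So they are compatible, which is again a contradiction.
\end{proof}

The purpose of the posets $\R_i$ is the following property of $W$.

\begin{prop}\label{prop:indestructible}
Let $\V$ be a family in a c.c.c.\ extension of $W$. Suppose that for all $i<\omega_2$ and $\gamma<\omega_1$ there is a finite $h\con\V$ such that $e_i(h)$ is a clause above $\gamma$. Then $\V$ contains a matching pair.
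\end{prop}
\begin{proof}
Work in $W$, and suppose that a condition $q$ of a c.c.c.\ poset forces $\dot\V$ to be a counterexample. Let $H$ consist of the finite sets $h$ of patterns for which some extension of $q$ forces $h\con\dot\V$. Take $i$ with $H=H_i$. By the hypothesis on $\dot\V$, for each $\gamma$ there is $h\in H$ such that $e_i(h)$ is a clause above $\gamma$. This is absolute to $W_i$, so stage $i$ was active.

The generic function added by $\R_i$ is defined on all of $\omega_1$, since a new argument can always be given an unused value. It is therefore constant on some uncountable $Y\in W$. For $\xi\in Y$ choose $q_\xi\leq q$ forcing $h^i_\xi\con\dot\V$. If $\xi,\eta\in Y$ are distinct, then $h^i_\xi\cup h^i_\eta$ contains a matching pair, so $q_\xi$ and $q_\eta$ are incompatible. This contradicts the c.c.c.
\end{proof}

\subsection{The definable sequence}
In any c.c.c.\ extension of $W$, let
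\[
S=\{s\mid X_s\text{ contains an uncountable clique}\}.
\]
This definition has no parameters, and further c.c.c.\ forcing can only enlarge $S$.

\begin{lem}\label{lem:chain}
In $W$ the set $S$ is empty. In every c.c.c.\ extension of $W$ it is a $\init$-chain.
\end{lem}
\begin{proof}
Write $o_\alpha$ for the admissible pattern $\{(\alpha,0)\}$. If $Y$ is an uncountable clique, then the family $\{o_\alpha\mid\alpha\in Y\}$ has no matching pair. By proposition \ref{prop:iteration}, there is no such $Y$ in $W$.

Suppose that a c.c.c.\ extension has uncountable cliques $Y\con X_s$ and $Y'\con X_t$, with $s$ and $t$ incomparable. Matching preserves $\tau$, so $\V=\{o_\alpha\mid\alpha\in Y\cup Y'\}$ has no matching pair. Given $i$ and $\gamma$, use lemma \ref{lem:hull}(2) to choose two points of $Y$ and two of $Y'$ whose intervals $I_i(o_\alpha)$ are pairwise disjoint and above $\gamma$. Let $h$ consist of the four corresponding patterns. Recall that $K_i(o_\alpha)=\{\alpha\}$.

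The domain of an admissible pattern $d$ misses $X_s$ or misses $X_t$. So for at least two of the four points, $(d\res K_i(o_\alpha))\cup o_\alpha$ is just $o_\alpha$. Hence $e_i(h)$ is a clause above $\gamma$, contradicting proposition \ref{prop:indestructible}.
\end{proof}

Thus $z=\bigcup S$ is a finite or infinite sequence of natural numbers. The next lemma says that the coloring is undamaged on admissible sets beyond $z$.

\begin{lem}\label{lem:beyond}
Work in a c.c.c.\ extension of $W$ in which $z$ is finite. Let $\V$ be a family of admissible patterns such that $\tau(\alpha)$ properly extends $z$ whenever $v\in\V$ and $\alpha\in\dom v$. Then $\V$ contains a matching pair.
\end{lem}
\begin{proof}
We verify the hypothesis of proposition \ref{prop:indestructible}. Fix $i$ and $\gamma$. By lemma \ref{lem:hull}(2), there is an uncountable $\V'\con\V$ whose intervals $I_i(v)$ are pairwise disjoint and above $\gamma$. For $v\in\V'$ put
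\[
Z_v=\{\alpha\in K_i(v)\mid\tau(\alpha)\text{ is not an initial segment of }z\}.
\]
These sets are finite, nonempty and pairwise disjoint.

There is a finite $h_0\con\V'$ such that no admissible set meets $Z_v$ for every $v\in h_0$. Otherwise, compactness of $\prod_{v\in\V'}Z_v$ gives points $\alpha_v\in Z_v$, any finitely many of which form an admissible set. Uncountably many of these points lie in a single $X_s$, and they form a clique. Then $s\in S$, although $s$ is not an initial segment of $z$, which is impossible.

The same argument gives a finite $h_1\con\V'\smin h_0$ with the same property. Let $d$ be an admissible pattern. Each of $h_0,h_1$ has a member $v$ with $Z_v\cap\dom d=\emp$. For such $v$, the values of $\tau$ on $\dom(d\res K_i(v))$ are initial segments of $z$, while its values on $\dom v$ properly extend $z$. So these two domains are disjoint and their union is admissible. Hence $e_i(h_0\cup h_1)$ is a clause above $\gamma$.
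\end{proof}

\begin{prop}\label{prop:sequence}
The sequence $z$ is empty in $W$. Over any c.c.c.\ extension of $W$:
\begin{enumerate}
\item c.c.c.\ forcing can only end-extend $z$;
\item forcing with $\Fn(\kappa,2)$ does not change $z$;
\item if $z\init t\in\omega^{<\omega}$, then some c.c.c.\ poset forces $z=t$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion and (1) follow from lemma \ref{lem:chain}.

For (2), suppose $p$ forces that $\dot Y\con X_s$ is an uncountable clique. Choose $p_\nu\leq p$ and distinct $\alpha_\nu$ with $p_\nu\Vdash\alpha_\nu\in\dot Y$, for $\nu<\omega_1$. On an uncountable set of indices the $p_\nu$ are pairwise compatible, and the corresponding $\alpha_\nu$ form a clique. So $s$ was already in $S$.

For (3) we may assume $t\neq z$. Let $\p$ be the poset of finite cliques contained in $X_t$, ordered by reverse inclusion.

\begin{claim}
Let $r\in\omega^{<\omega}$ properly extend $t$. For $\nu<\omega_1$, let $p_\nu\in\p$ and let $\alpha_\nu\in X_r$ be distinct. Then there are $\nu\neq\mu$ with $p_\nu\cup p_\mu\in\p$ and $c(\alpha_\nu,\alpha_\mu)=0$.
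\end{claim}
\begin{proof}
We may assume that the $p_\nu$ form a $\Delta$-system with root $p_*$, and that the sets $D_\nu=(p_\nu\smin p_*)\cup\{\alpha_\nu\}$ are pairwise twins. Let $v_\nu$ be the pattern on $D_\nu$ which is $0$ at $\alpha_\nu$ and $1$ elsewhere. These patterns are admissible, so by lemma \ref{lem:beyond} some $v_\nu$ matches some $v_\mu$. Let $\pi:D_\nu\to D_\mu$ be the increasing bijection. Then $\pi\alpha_\nu=\alpha_\mu$, so $c(\alpha_\nu,\alpha_\mu)=0$. For $\alpha,\beta\in p_\nu\smin p_*$ we have $c(\alpha,\pi\beta)=1$, by matching if $\alpha=\beta$ and by \eqref{eq:twins} otherwise. So $p_\nu\cup p_\mu$ is a clique.
\end{proof}

The claim shows that $\p$ is c.c.c. It also shows that $\p$ forces $r\notin S$ for every $r$ properly extending $t$: otherwise we could apply it to conditions $p_\nu$ forcing distinct points $\alpha_\nu$ into a clique in $X_r$. By lemma \ref{lem:facts}(5), applied to the singletons, some $p\in\p$ forces that the union of the generic filter is uncountable. After forcing below $p$, the set $S$ contains $t$ and no proper extension of $t$. It is a chain by lemma \ref{lem:chain}, so $z=t$.
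\end{proof}

A sequence of this kind labels every finite tree. The argument is Hamkins's railyard labeling \cite{Hamkins}, where the part of $z$ is played by Woodin's universal algorithm in models of arithmetic.

\begin{thm}\label{thm:ccc}
There is a c.c.c.\ extension $W$ of $L$ with $\MLF(\ccc,W)=\mathsf{S4}$. Consequently, if $\mathrm{ZFC}$ is consistent, the $\mathrm{ZFC}$-provable principles of c.c.c.\ forcing are exactly $\mathsf{S4}$.
\end{thm}
\begin{proof}
Let $T$ be a finite rooted tree and $n>1$. Define a recursive map $g:\omega^{<\omega}\to T$ as follows. Let $g(\emp)$ be the root. If $g(s)$ is a leaf, let $g(s^\frown k)=g(s)$ for all $k$. Otherwise let $k\mapsto g(s^\frown k)$ run periodically through the immediate successors of $g(s)$. For an infinite sequence, let $g$ take the eventual value on its initial segments, which is a leaf. For $(a,j)\in T\times n$ put
\[
\Phi_{a,j}=\text{``}g(z)=a\text{''}\land\Psi_j.
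\]
Each c.c.c.\ extension of $W$ satisfies exactly one of these sentences, and $W$ satisfies one in which $a$ is the root.

Consider a c.c.c.\ extension satisfying $\Phi_{a,j}$. If $\Phi_{a',j'}$ is c.c.c.\ forceable over it, then $a\leq a'$ by proposition \ref{prop:sequence}(1). Conversely, let $a\leq a'$. If $a<a'$, then $a$ is not a leaf, so $z$ is finite and has a finite extension $t$ with $g(t)=a'$. In that case force $z=t$, using proposition \ref{prop:sequence}(3). Then, in either case, force $\Psi_{j'}$ with some $\Fn(\kappa,2)$. This leaves $z$ unchanged, so $\Phi_{a',j'}$ holds.

We have labeled $T\times n$ over $W$. By lemmas \ref{lem:frames} and \ref{lem:labeling} and theorem \ref{thm:lower},
\[
\mathsf{S4}\con\MLF(\ccc)\con\MLF(\ccc,W)\con\mathsf{S4}.\qedhere
\]
\end{proof}

\section{Consequences and open questions}

\subsection{Forcing over $L$}
Since $W$ is itself a c.c.c.\ extension of $L$, theorem \ref{thm:ccc} determines the principles which hold necessarily over $L$.

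\begin{cor}
For every modal formula $\fii$, $\nec\fii\in\MLF(\ccc,L)$ iff $\fii\in\mathsf{S4}$.
\end{cor}
\begin{proof}
If $\fii\in\mathsf{S4}$, then $\nec\fii\in\mathsf{S4}$. If not, some instance of $\fii$ fails in $W$, so the corresponding instance of $\nec\fii$ fails in $L$.
\end{proof}

This does not compute $\MLF(\ccc,L)$, because the principles valid in a single model need not be closed under necessitation.

\begin{que}
Is $\MLF(\ccc,L)=\mathsf{S4}$? Is there any model of $\mathrm{CH}$ over which the logic of c.c.c.\ forcing is $\mathsf{S4}$?
\end{que}

We also leave open the question from \cite[\S4.1]{Yaar} of which theories occur as the logic of $\sigma$-centered forcing over some model.

\subsection{Larger forcing classes}
Theorem \ref{thm:L} applies to proper forcing and to $\omega_1$-preserving forcing, though for the latter a smaller upper bound is known \cite[theorem 36]{StC}. The proof of theorem \ref{thm:ccc} does not extend to these classes, since an uncountable antichain does not remove a poset from them.

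\begin{que}
Is $\mathsf{S4}$ the modal logic of proper forcing? Of $\omega_1$-preserving forcing?
\end{que}

Corollary \ref{cor:S4.2} and theorem \ref{thm:ccc} together settle the provable logic of every class in the diagram of chain conditions in \cite[\S4.2]{Yaar}.

\begin{thm}
Assume that $\mathrm{ZFC}$ is consistent.
\begin{enumerate}
\item For each of the following classes, both the provable principles and the principles valid over $L$ are exactly $\mathsf{S4.2}$:
\begin{enumerate}
\item $\sigma$-centered;
\item $\sigma$-$n$-linked, for a fixed $n$ or for all $n$;
\item pre-caliber $\omega_1$;
\item $\mathrm{K}_n$, for a fixed $n$.
\end{enumerate}
\item For c.c.c.\ forcing, the provable principles are exactly $\mathsf{S4}$.
\end{enumerate}
\end{thm}

\end{document}
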